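\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hl}{\hat\lambda}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\supp}{\mathrm{supp}}

\title{A Short Proof of the Subexponential-Time Tradeoff for Sparse PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Kunisky, Wein and Bandeira showed that a spike with $\rho n$ nonzero entries and signal-to-noise ratio $\hl<1$, planted in a Wigner or Wishart matrix, can be recovered in time roughly $\exp(\rho^2n/\hl^2)$ when $\rho$ is below $\hl^2$ by a logarithmic factor. They also proved a matching lower bound for low-degree polynomials. We give short, self-contained proofs of both results in both models. The lower bound comes from a single comparison of power series. It needs no tail estimate, case analysis or Stirling approximation, and it gives a closed-form bound on the low-degree likelihood ratio that contains both cases of the original theorem with their constants. The algorithmic guarantees come from a single tail bound for bilinear forms. We also correct three of the original statements, which fail at the edges of their parameter ranges.
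\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spiked Matrix Models}

A spiked model hides a vector $x\in\RR^n$ in a random matrix as a rank-one perturbation \cite{Joh01}. We work with two such models.
\begin{itemize}
\item \textbf{Wigner.} The data is $Y=W+\lambda xx^\top$, where $W=(G+G^\top)/\sqrt{2n}$ and $G$ has i.i.d.\ $\sN(0,1)$ entries. The law of $W$ is called $\mathsf{GOE}(n)$. The signal-to-noise ratio is $\hl=\lambda$.
\item \textbf{Wishart.} The data is $N$ independent vectors $y^{(i)}\sim\sN(0,I+\beta xx^\top)$, and $Y=\frac1N\sum_i y^{(i)}y^{(i)\top}$. With $\gamma=n/N$, the signal-to-noise ratio is $\hl=\beta/\sqrt\gamma$.
\end{itemize}
Write $\PP$ for the law of the data, and $\QQ$ for its law when $\lambda$ or $\beta$ is zero. \emph{Strong detection} means telling $\PP$ from $\QQ$ with total error probability $o(1)$. \emph{Support and sign recovery} means finding $\pm\sign(x)\in\{-1,0,1\}^n$ with probability $1-o(1)$.

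\subsection{Sparse PCA}

The top eigenvalue of $Y$ separates from the bulk only when $\hl>1$ \cite{BBP05,FP07}. Below this threshold one can exploit sparsity. Suppose $x$ has $\rho n$ nonzero entries and $\hl$ is a constant. Thresholding methods run in polynomial time and succeed up to $\rho\approx1/\sqrt n$ \cite{JL09,DM16}, and reductions from planted clique suggest that this is the limit for polynomial time \cite{BR13}.

Ding, Kunisky, Wein and Bandeira \cite{DKWB} quantified the cost of going further. Their main result is the following tradeoff, whose terms are defined in Sections~\ref{sec:background} and~\ref{sec:results}. Holtzman, Soffer and Vilenchik \cite{HSV} independently obtained essentially the same runtime in the Wishart model with a different algorithm.

\begin{theorem}[\cite{DKWB}]\label{thm:main}
Fix $A\ge1$ and $\varepsilon\in(0,1)$. Suppose $\hl\le1-\varepsilon$ and, in the Wishart model, $\gamma=\Theta(1)$. Put $\ell_*=\rho^2n/\hl^2$. There is a constant $C$ for which the following hold in both models.
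\begin{itemize}
\item[(i)] If $\rho\le\hl^2/(C\log n)$, then for every $(\rho,A)$-sparse $x$, strong detection and support and sign recovery are possible in time $n^{O(1+\ell_*\log n)}$.
\item[(ii)] Under the sparse Rademacher prior, $\|L^{\le D}\|=O(1)$ whenever $D\le\varepsilon\ell_*$ and $D=o(n)$.
\end{itemize}
\end{theorem}

\subsection{Our Contributions}

We reprove Theorem~\ref{thm:main} together with the sharper quantitative statements behind it. The proofs rely on no result of \cite{DKWB}.

\begin{itemize}
\item \textbf{Lower bounds.} This is the main simplification. In the Wigner model we show that
\begin{equation}\label{eq:intro}
\|L^{\le D}\|^2\le\Bigl(1-\lambda^2-\frac{\lambda^2D}{6\rho^2n}\Bigr)^{-1/2}
\end{equation}
whenever the expression in parentheses is positive. The Wishart bound is almost identical. The one idea is that the moment generating function of a $\{0,\pm1\}$-valued symmetric variable of variance $p$ is at most $(1-t^2/6)^{-3p}$, \emph{coefficient by coefficient}. Taking the $n$th power just replaces $p$ by $np$, and the coefficients of the result are explicit products. This replaces four combinatorial lemmas of \cite{DKWB} and their separate treatment of four cases.

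\item \textbf{Algorithms.} We analyze the algorithms of \cite{DKWB} unchanged, with one argument for both models. The original Wishart recovery proof expands the noise into five terms and bounds each of them. We keep the noise whole, since it is an average of products of two Gaussians and one tail bound covers every such product.
\end{itemize}

The lower bounds and the Wigner algorithmic guarantees are recovered with the original hypotheses and constants. Three other statements of \cite{DKWB} are false as printed at the edges of their ranges: the two numerical error bounds for the Wishart algorithms, and the uniformity of a constant in the converse to the lower bound. We prove corrected versions (Remarks~\ref{rem:det}, \ref{rem:rec} and~\ref{rem:div}) and give counterexamples in Appendix~\ref{app:counter}. None of this affects Theorem~\ref{thm:main}. We do not revisit the standard last step of estimating $x$ by an eigenvector once its support is known.

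\paragraph{Earlier proofs.}
The closest earlier simplification we know of is due to L\"offler, Wein and Bandeira \cite{LWB}. For a related sparse clustering model, they replace the moment calculations of \cite{DKWB} by Bernstein's inequality. In our notation their hypothesis is
\[
\limsup\Bigl(\hl+2\hl\sqrt{D/(\rho^2n)}\Bigr)<1 .
\]
This excludes the value $\rho=\hl\sqrt{D/n}$ allowed in \cite{DKWB}. Near $\hl=1$ it also restricts $D/(\rho^2n)$ to order $(1-\hl)^2$, whereas \cite{DKWB} and \eqref{eq:intro} allow order $1-\hl$. Local Chernoff bounds handle fixed priors \cite{KWB,BKW}. Choo and d'Orsi \cite{CdO} extend the Wigner results to tensors, up to constant factors. Our recovery proof has the two-step outline of \cite{DKWB}, and it controls the first step by a uniform noise bound as in \cite{CdO}.

Dominating the moments of each summand by those of a variable with explicit convolution powers is the classical proof of Khintchine's inequality for even exponents. We use a symmetric variance-gamma variable where that proof uses a Gaussian. Ahle \cite{Ahle} proves the analogous bound $\EE X^d\le(\EE X+d/2)^d$ for binomial $X$, by a different method. Combined with Khintchine's inequality, it gives \eqref{eq:intro} with $2$ in place of $6$, which does not suffice for the theorem of \cite{DKWB} near $\lambda=1$.

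\subsection{Background on the Low-Degree Likelihood Ratio}\label{sec:background}

The norm of the degree-$D$ likelihood ratio (LDLR) is
\begin{equation}\label{eq:ldlr}
\|L^{\le D}\|=\max_{\deg f\le D}\frac{\EE_\PP f}{\sqrt{\EE_\QQ f^2}},
\end{equation}
where $f$ ranges over nonzero polynomials in $Y$ (Wigner) or in the samples (Wishart). Following \cite{HS17,HKPRSS}, boundedness of this quantity is taken as evidence that strong detection needs time about $\exp(D)$, up to logarithms in the exponent; see \cite{KWB}. That interpretation is a heuristic. Everything proved here about \eqref{eq:ldlr} is unconditional.

\paragraph{Organization.}
Section~\ref{sec:results} states the results. Section~\ref{sec:alg} analyzes the algorithms, using a tail bound proved in Appendix~\ref{app:chernoff}. Section~\ref{sec:ldlr} treats the LDLR and can be read independently of Section~\ref{sec:alg}.

\paragraph{Notation.}
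Limits are taken as $n\to\infty$, and all parameters may depend on $n$. Logarithms are natural. We write $(2d-1)!!=1\cdot3\cdots(2d-1)$, and empty products equal $1$. Theorem numbers from \cite{DKWB} refer to the arXiv version.

\section{Main Results}\label{sec:results}

The algorithms treat a deterministic signal, and the lower bounds treat a random one.

\begin{definition}
A unit vector $x\in\RR^n$ is \emph{$(\rho,A)$-sparse} if it has exactly $\rho n$ nonzero entries, each of magnitude between $1/(A\sqrt{\rho n})$ and $A/\sqrt{\rho n}$. Under the \emph{sparse Rademacher prior} $\sX_n^\rho$, the entries of $x$ are independent, take each of the values $\pm1/\sqrt{\rho n}$ with probability $\rho/2$, and are zero otherwise.
\end{definition}

Put $(M,b)=(Y-I,\beta)$ in the Wishart model and $(M,b)=(Y,\lambda)$ in the Wigner model, so that $\EE M=bxx^\top$ for fixed $x$. Fix an integer $1\le\ell\le\rho n$, and define
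\[
\sV=\bigl\{v\in\{0,\pm1/\sqrt\ell\}^n:\|v\|_2=1\bigr\},\qquad
\tau=\frac{b\ell}{A^2\rho n},\qquad
H=\frac{\hl^2\ell}{A^4\rho^2n}.
\]
The following are the algorithms of \cite{DKWB}, with the search vectors rescaled to unit length. Each takes time $n^{O(\ell)}$ once the sample covariance matrices are formed.

\begin{algo}[Detection]\label{alg:det}
Report ``planted'' if $\max_{v\in\sV}v^\top Mv\ge\tau/2$, and ``null'' otherwise.
\end{algo}

\begin{algo}[Recovery]\label{alg:rec}\leavevmode
\begin{enumerate}
\item Form two independent matrices $M',M''$. In the Wishart model, compute $M$ from each of two disjoint sets of $\lfloor N/2\rfloor$ samples. In the Wigner model, draw $\tilde W\sim\mathsf{GOE}(n)$ and take $(Y\pm\tilde W)/\sqrt2$.
\item Find $v^*\in\sV$ maximizing $v^\top M'v$, and set $z=\sqrt\ell\,M''v^*$.
\item Output $\bar x_j=\sign(z_j)$ if $|z_j|>\kappa$, and $\bar x_j=0$ otherwise. The threshold $\kappa$ is $\tau/(2\sqrt3)$ in the Wishart model and $\tau/4$ in the Wigner model.
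\end{enumerate}
\end{algo}

\subsection{The Wishart Model}

\paragraph{Detection.} The error bound holds for every $\ell\le\rho n$.

\begin{theorem}[Wishart detection]\label{thm:det-wsh}
For every $(\rho,A)$-sparse $x$, the total error probability of Algorithm~\ref{alg:det} is at most
\[
n^\ell\exp\Bigl(-\frac{\ell H}{16+8\tau}\Bigr)+\exp\Bigl(-\frac{\ell H}{8(1+\tau)(2+3\tau)}\Bigr).
\]
If $H\ge25\log n$, this is at most $2e^{-\ell H/600}$ for $\tau\le1$, and at most $2e^{-\ell H/48}$ for $\tau\le1/20$.
\end{theorem}

\begin{remark}\label{rem:det}
The hypotheses of \cite[Theorem~2.6]{DKWB} are $H\ge25\log n$, $\ell\le\rho n$ and $\tau\le1$, so strong detection holds on that whole range. The bound printed there is $2e^{-\ell H/48}$ throughout, but it is already false at $\tau=1/10$ (Appendix~\ref{app:counter}).
\end{remark}

\paragraph{Recovery.} Let $B=1+\beta\min\{1,A^2\ell/(\rho n)\}$. This bounds the variance of a sample in any $\ell$-sparse unit direction.

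\begin{theorem}[Wishart support and sign recovery]\label{thm:rec-wsh}
Let $N\ge2$. For every $(\rho,A)$-sparse $x$, Algorithm~\ref{alg:rec} satisfies
\[
\PP[\bar x\ne\pm\sign(x)]\le4n\exp\Bigl(-\frac{H}{240B^2}\Bigr).
\]
If $H\ge10000\log n$ and $B\le4$, this is at most $4e^{-H/6400}\le4n^{-3/2}$.
\end{theorem}

\begin{remark}\label{rem:rec}
Theorem~2.10 of \cite{DKWB} states the bound $6e^{-H/6400}\le6n^{-3/2}$ for $H\ge10000\log n$, $\ell\le\rho n$ and $\tau\le25A^6$. This is false when $B$ is large (Appendix~\ref{app:counter}).

The proof in \cite{DKWB} assumes in addition that $\beta,\gamma=\Theta(1)$ and $\ell=o(n/\log n)$. Under these assumptions and with $A$ fixed, Theorem~\ref{thm:rec-wsh} gives failure probability at most $4n^{-3/2}$ on the whole stated range, for large $n$. Indeed, if $B>4$ then $\tau>3/A^4$, so $H=N\tau^2/\ell=\omega(\log n)$, while $B\le1+\beta=O(1)$.

In the main regime of \cite{DKWB}, where $A,\beta=O(1)$ and $\ell=o(\rho n)$, we have $\tau\to0$ and $B\to1$. There both Wishart theorems hold with the printed constants.
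\end{remark}

\paragraph{Low-degree likelihood.} Now let $x\sim\sX_n^\rho$.

\begin{theorem}[Boundedness of the LDLR]\label{thm:bdd-wsh}
For all values of the parameters,
\[
\|L^{\le D}\|^2\le(1-\theta)^{-1/2}\qquad\text{if}\qquad
\theta:=\hl^2\Bigl(1+\frac{D}{12\rho^2n}\Bigr)\Bigl(1+\frac{D}{2N}\Bigr)<1.
\]
In particular, $\|L^{\le D}\|=O(1)$ if $D=o(N)$ and one of the following holds for large $n$:
\begin{itemize}
\item[(a)] $\limsup\hl<1$ and $\rho\ge\sqrt{\dfrac{1}{6\log(1/\hl)}}\sqrt{\dfrac Dn}$;
\item[(b)] $\limsup\hl<\sqrt{5/6}$ and $\rho\ge\hl\sqrt{\dfrac Dn}$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~2.14]{DKWB}, which also requires $\rho\ge\sqrt{D/n}$ in (a) and has $1/\sqrt3$ in place of $\sqrt{5/6}$ in (b). That theorem assumes $D=o(n)$, which gives $D=o(N)$ under the standing assumption of \cite{DKWB} that $\gamma$ converges.

\begin{theorem}[Divergence of the LDLR]\label{thm:div-wsh}
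Suppose $D\to\infty$ and $D\le n$. Then $\|L^{\le D}\|\to\infty$ if one of the following holds for large $n$:
\begin{itemize}
\item[(a)] $\liminf\hl\ge1$;
\item[(b)] $\hl\le1$, $\log(1/\hl)=o(D)$ and $\rho\le\dfrac{\hl}{2000\log(e/\hl)}\sqrt{\dfrac Dn}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:div}
Part (b) of \cite[Theorems~2.15 and~2.25]{DKWB} assumes $\limsup\hl<1$, $\log(1/\hl)=o(\sqrt D)$ and $\rho<C\hl\log^{-2}(1/\hl)\sqrt{D/n}$. If $\log(1/\hl)\ge u>0$, our statement implies theirs with $C=u^2/(2000(1+u))$. Their $C$ is said to be absolute, but it must depend on $\limsup\hl$ (Appendix~\ref{app:counter}).
\end{remark}

\subsection{The Wigner Model}

The first three theorems below contain Theorems~2.19, 2.21 and~2.24 of \cite{DKWB}, with their constants.

\begin{theorem}[Wigner detection]\label{thm:det-wgn}
For every $(\rho,A)$-sparse $x$, the total error probability of Algorithm~\ref{alg:det} is at most $2n^\ell e^{-\ell H/16}$. If $H\ge36\log n$, this is at most $2e^{-\ell H/32}$.
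\end{theorem}

\begin{theorem}[Wigner support and sign recovery]\label{thm:rec-wgn}
For every $(\rho,A)$-sparse $x$, Algorithm~\ref{alg:rec} satisfies $\PP[\bar x\ne\pm\sign(x)]\le4ne^{-H/128}$. If $H\ge338\log n$, this is at most $4e^{-H/288}$.
\end{theorem}

\begin{theorem}[Boundedness of the LDLR]\label{thm:bdd-wgn}
Let $x\sim\sX_n^\rho$. For all values of the parameters,
\[
\|L^{\le D}\|^2\le(1-\theta)^{-1/2}\qquad\text{if}\qquad
\theta:=\lambda^2\Bigl(1+\frac{D}{6\rho^2n}\Bigr)<1.
\]
In particular, $\|L^{\le D}\|=O(1)$ under condition (a) or (b) of Theorem~\ref{thm:bdd-wsh}.
\end{theorem}

\begin{theorem}[Divergence of the LDLR]\label{thm:div-wgn}
Theorem~\ref{thm:div-wsh} also holds in the Wigner model.
\end{theorem}

These results give Theorem~\ref{thm:main}. For (i), take $\ell=\lceil C\ell_*\log n\rceil\le\rho n$. Then $H\ge CA^{-4}\log n$, and in the Wishart model $\tau$ and $B$ are bounded because $\beta\le\sqrt\gamma$. All four error bounds therefore tend to zero if $C$ is large. For (ii), in both models $\theta\le(1-\varepsilon+\varepsilon/6)(1+o(1))$.

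\section{Proofs for the Algorithms}\label{sec:alg}

We use the tail bound of Lemma~\ref{lem:tail} and three elementary facts.
\begin{itemize}
\item $\ell H$ equals $n\tau^2$ in the Wigner model and $N\tau^2$ in the Wishart model.
\item Up to a global sign, $\sV$ has $2^{\ell-1}\binom n\ell\le n^\ell$ elements.
\item If $\bar v\in\sV$ agrees in sign with $x$ on $\ell$ coordinates of $\supp(x)$, then $b\la\bar v,x\ra^2\ge\tau$.
\end{itemize}

\subsection{Detection}

\begin{proof}[Proof of Theorems~\ref{thm:det-wsh} and~\ref{thm:det-wgn}]
Under $\QQ$, apply Lemma~\ref{lem:tail} with $u=v$ and $t=\tau/2$, and take a union bound over $\sV$. The error probability is at most $n^\ell e^{-\ell H/16}$ (Wigner) or $n^\ell e^{-\ell H/(16+8\tau)}$ (Wishart).

Under $\PP$, an error forces $\bar v^\top M\bar v$ to fall below its mean $s\ge\tau$ by at least $s-\tau/2$. In the Wigner model this has probability at most $e^{-\ell H/16}$. In the Wishart model, $\sigma_{\bar v}^2=1+s$ and $(s-\tau/2)/(1+s)\ge\tau/(2+2\tau)$. Lemma~\ref{lem:tail} with $t=\tau/(2+2\tau)$ then gives the second term in Theorem~\ref{thm:det-wsh}.

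The numerical forms follow from $\frac1{24}-\frac1{25}=\frac1{600}$, $\frac1{16.4}-\frac1{25}>\frac1{48}$ and $\frac1{16}-\frac1{36}>\frac1{32}$.
\end{proof}

\subsection{Recovery}

\begin{proof}[Proof of Theorems~\ref{thm:rec-wsh} and~\ref{thm:rec-wgn}]
Set
\[
(b',\tau',K)=(\beta,\ \tau,\ 240B^2)\quad\text{(Wishart)},\qquad
(b',\tau',K)=(\lambda/\sqrt2,\ \tau/\sqrt2,\ 128)\quad\text{(Wigner)}.
\]
Write $M'=b'xx^\top+\Delta'$ and $M''=b'xx^\top+\Delta''$. The matrices $\Delta',\Delta''$ are independent and centered, and in the Wigner model each is $\mathsf{GOE}(n)$. Let $\Delta$ be either of them. For fixed $\ell$-sparse unit vectors $u,v$ and $0<a\le1$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:noise}
\PP\bigl[\,|u^\top\Delta v|\ge a\tau'/4\,\bigr]\le2e^{-a^2\ell H/K}.
\end{equation}
In the Wishart case this uses $\sigma_u\sigma_v\le B$, $t=a\tau/(4B)\le1/4$ and $\lfloor N/2\rfloor\ge N/3$.

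Put $\delta=ne^{-H/K}$. We may assume $\delta\le1$, since otherwise there is nothing to prove. Apply \eqref{eq:noise} to $\Delta'$ with $a=1$ and $u=v\in\sV$. Then condition on $M'$ and apply it to $\Delta''$ with $a=1/\sqrt\ell$, $u=e_j$ and $v=v^*$. Outside an event of probability at most $2\delta^\ell+2\delta\le4\delta$,
\[
\max_{v\in\sV}|v^\top\Delta'v|<\tau'/4
\qquad\text{and}\qquad
\|\sqrt\ell\,\Delta''v^*\|_\infty<\tau'/4 .
\]
Since $v^{*\top}M'v^*\ge\bar v^\top M'\bar v$ and $b'\la\bar v,x\ra^2\ge\tau'$, the first inequality gives $b'\la v^*,x\ra^2>\tau'/2$. The second says that each $z_j$ is within $\tau'/4$ of $\mu_j=\sqrt\ell\,b'x_j\la v^*,x\ra$. Off the support of $x$ we have $\mu_j=0$, and on the support
\[
\mu_j^2=(\ell b'x_j^2)\,(b'\la v^*,x\ra^2)>\tau'^2/2 .
\]
In both models $\tau'/4\le\kappa\le(1/\sqrt2-1/4)\tau'$. Hence $\bar x=\sign(\mu)=\pm\sign(x)$.

The numerical forms follow from $\frac1{3840}-\frac1{10000}>\frac1{6400}$ and $\frac1{128}-\frac1{338}>\frac1{288}$.
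\end{proof}

\section{Proofs for the Low-Degree Likelihood Ratio}\label{sec:ldlr}

Let $x,x'$ be independent draws from $\sX_n^\rho$, and put
\[
S=\rho n\la x,x'\ra,\qquad p=\rho^2,\qquad m=np .
\]
Then $S=s_1+\dots+s_n$, where the $s_i$ are independent, equal each of $\pm1$ with probability $p/2$, and are zero otherwise.

\subsection{The Norm as a Sum of Moments}

The following formula is from \cite{KWB} (Wigner) and \cite{BKW} (Wishart). We include its derivation.

\begin{lemma}\label{lem:formula}
We have
\[
\|L^{\le D}\|^2=\sum_{d=0}^{D'}T_d,\qquad T_d=\frac{w_d}{d!}\Bigl(\frac{\hl^2}{2m}\Bigr)^d\,\EE S^{2d}.
\]
In the Wigner model $D'=D$ and $w_d=1$. In the Wishart model $D'=\lfloor D/2\rfloor$ and $w_d=\prod_{j=0}^{d-1}(1+2j/N)$.
\end{lemma}

\begin{proof}
Suppose the data is a standard Gaussian vector $Z$ under $\QQ$, and is $X+Z$ under $\PP$, with $X$ independent of $Z$. The orthonormal Hermite polynomials are defined by $e^{\la t,y\ra-\|t\|^2/2}=\sum_\alpha h_\alpha(y)t^\alpha/\sqrt{\alpha!}$. Averaging over $y=X+Z$ with $X$ fixed turns the left side into $e^{\la t,X\ra}$. Hence $\EE_\PP h_\alpha=\EE X^\alpha/\sqrt{\alpha!}$. Let $X'$ be an independent copy of $X$. By Cauchy--Schwarz in \eqref{eq:ldlr} and the multinomial theorem,
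\[
\|L^{\le D}\|^2=\sum_{|\alpha|\le D}\frac{(\EE X^\alpha)^2}{\alpha!}=\sum_{k=0}^D\frac{\EE\la X,X'\ra^k}{k!}.
\]
In the Wigner model, scale the entries $Y_{ij}$ with $i\le j$ to have unit noise variance. Then $\la X,X'\ra=\frac n2\lambda^2\la x,x'\ra^2=\lambda^2S^2/(2m)$, as required.

In the Wishart model, $X=\sqrt\beta\,gx^\top$ with $g\sim\sN(0,I_N)$, so $\la X,X'\ra=\beta\la g,g'\ra\la x,x'\ra$. The terms with odd $k$ vanish. For $k=2d$, use
\[
\EE\la g,g'\ra^{2d}=(2d-1)!!\,\EE\|g\|^{2d}=(2d-1)!!\,N^dw_d
\qquad\text{and}\qquad
\beta^2N\la x,x'\ra^2=\hl^2S^2/m .\qedhere
\]
\end{proof}

\subsection{Moments of the Overlap}

\begin{lemma}\label{lem:moments}
For every $d\ge0$,
\[
\EE S^{2d}\le\prod_{j=0}^{d-1}(2j+1)\Bigl(m+\frac j3\Bigr)\le(2d-1)!!\,\Bigl(m+\frac d6\Bigr)^d .
\]
\end{lemma}

\begin{proof}
By the binomial series,
\begin{equation}\label{eq:series}
\Bigl(1-\frac{t^2}{6}\Bigr)^{-3p}=\sum_{d\ge0}\frac{t^{2d}}{(2d)!}\prod_{j=0}^{d-1}(2j+1)\Bigl(p+\frac j3\Bigr).
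\end{equation}
The factor with $j=0$ equals $p$, and every later factor is at least $1$. So for $d\ge1$ the product is at least $p=\EE s_1^{2d}$. Thus \eqref{eq:series} dominates $\EE e^{ts_1}$ coefficient by coefficient. All coefficients are nonnegative, so $n$th powers preserve this, and $(1-t^2/6)^{-3m}$ dominates $\EE e^{tS}$. Reading \eqref{eq:series} with $m$ in place of $p$ gives the first inequality. The second is the AM--GM inequality.
\end{proof}

\subsection{Boundedness}

Write $c_d=(2d-1)!!/(2^dd!)$, so that $\sum_{d\ge0}c_d\theta^d=(1-\theta)^{-1/2}$ for $0\le\theta<1$.

\begin{proof}[Proof of Theorems~\ref{thm:bdd-wsh} and~\ref{thm:bdd-wgn}]
In the Wishart model $w_d\le(1+d/N)^d$, by AM--GM. So in either model, for $d\le D'$, Lemma~\ref{lem:moments} gives
\[
T_d\le c_d\,w_d\,\hl^{2d}\Bigl(1+\frac{d}{6m}\Bigr)^d\le c_d\,\theta^d .
\]
Summing over $d$ proves the bound.

For the two special cases, note that $\theta\le(1+o(1))\,\hl^2(1+D/(6m))$. Under (a), $\hl^2(1+D/(6m))\le\hl^2(1+\log(1/\hl))\le\hl$. Under (b), it is at most $\hl^2+1/6$. In both cases $\limsup\theta<1$.
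\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorems~\ref{thm:div-wsh} and~\ref{thm:div-wgn}]
We use only that $w_d\ge1$ and $D'\ge\lfloor D/2\rfloor$.

(a) Every monomial in $(\sum_is_i)^{2d}$ has nonnegative expectation. Keeping those in which each index that appears does so exactly twice gives $\EE S^{2d}\ge(2d-1)!!\,m^d\prod_{j<d}(1-j/n)$. Hence $\liminf T_d\ge c_d$ for each fixed $d$, and $\sum_dc_d=\infty$.

(b) We show that a single term diverges. Put
\[
d=\lfloor D/2\rfloor,\qquad r=2\log(e/\hl),\qquad k=\lfloor d/r\rfloor,\qquad q=d/m .
\]
For large $n$ we have $d\ge D/4$ and $2\le r\le d$, so $d/(2r)\le k\le d/r$. The hypothesis on $\rho$ gives $q\ge(500r/\hl)^2$. In particular $m\le d\le n/2$, so $p\le1/2$ and $1-p\ge4^{-p}$. Therefore
\[
\Pr[S=k]\ge\binom nk\Bigl(\frac p2\Bigr)^k(1-p)^n\ge\Bigl(\frac m{2k}\Bigr)^k4^{-m}\ge q^{-d/r}\,4^{-d}.
\]
Using $\EE S^{2d}\ge k^{2d}\Pr[S=k]$ and $d!\le d^d$, we get
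\[
T_d^{1/d}\ge\frac{\hl^2k^2}{2md}\cdot\frac{q^{-1/r}}4
\ge\frac{\hl^2q^{1-1/r}}{32r^2}
\ge\frac{500}{32}\,\hl^{2/r}r^{-2/r}
\ge\frac{500}{32e^2}>2 .
\]
Thus $T_d\ge2^d\to\infty$.
\end{proof}

\appendix

\section{A Chernoff Bound}\label{app:chernoff}

The following is standard. It combines polarization with the $\chi^2$ estimate of \cite{LM00}.

\begin{lemma}\label{lem:tail}
Fix $x$, unit vectors $u,v$, and $t>0$, and let $\Delta=M-\EE M$. In the Wishart model put $\sigma_u^2=1+\beta\la u,x\ra^2$. For either choice of sign,
\begin{align*}
\Pr[\pm u^\top\Delta v\ge t]&\le\exp\Bigl(-\frac{nt^2}{4}\Bigr)&&\text{(Wigner)},\\
\Pr[\pm u^\top\Delta v\ge\sigma_u\sigma_vt]&\le\exp\Bigl(-\frac{Nt^2}{4(1+t)}\Bigr)&&\text{(Wishart)}.
\end{align*}
\end{lemma}

\begin{proof}
In the Wigner model, $u^\top\Delta v$ is a centered Gaussian of variance $(1+\la u,v\ra^2)/n\le2/n$.

In the Wishart model, $u^\top\Delta v/(\sigma_u\sigma_v)$ is the average of $N$ independent copies of $\xi\eta-r$, where $\xi,\eta$ are jointly Gaussian with mean $0$, variance $1$ and correlation $r$. Since $4\xi\eta=(\xi+\eta)^2-(\xi-\eta)^2$, there are standard Gaussians $g,h$ with
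\[
\xi\eta-r=\frac{1+r}2\,(g^2-1)+\frac{1-r}2\,(1-h^2).
\]
For $|s|<1/2$,
\[
\log\EE e^{s(g^2-1)}=\sum_{k\ge2}\frac{(2s)^k}{2k}\le\frac{s^2}{1-2|s|}.
\]
By convexity of the exponential, the same upper bound holds for $\log\EE e^{s(\xi\eta-r)}$. Markov's inequality with $s=\pm t/(2+2t)$ finishes the proof.
\end{proof}

\section{Why the Corrections Are Needed}\label{app:counter}

These examples are not used in the proofs above.

\paragraph{The constant $48$.}
Take $x=e_1$, $A=\ell=1$, $\beta=\tau=1/10$ and $N=\lceil2500\log n\rceil$, so that $H\ge25\log n$. Under $\QQ$ the diagonal entries of $Y$ are independent copies of $\chi^2_N/N$. By Cram\'er's theorem, each exceeds $1.05$ with probability
\[
\exp\bigl(-(1+o(1))\tfrac N2(0.05-\log1.05)\bigr)=n^{-1.512\ldots+o(1)} .
\]
The type I error is therefore $n^{-0.512\ldots+o(1)}$, which exceeds the printed bound $2n^{-25/48}$.

The printed bound also fails at fixed $\gamma$. With $\beta=\tau=1$ and $N=n$, the type II error is $(1-o(1))\Pr[\chi_N^2<3N/4]=e^{-(0.0188\ldots+o(1))N}$, which exceeds $2e^{-N/48}$. The cause is the $\chi^2$ bound in the appendix of \cite{DKWB}, which uses the rate $t^2/3$ where the true rate is $t^2/4+O(t^3)$.

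\paragraph{Wishart recovery with large $B$.}
Take $x=e_1$, $\ell=1$ and $\beta=A^2$, so that $\tau=1$ and $H=N$. Fix $n=N\ge10000\log n$ with $n\ge2$, and let $A\to\infty$. The hypotheses of \cite[Theorem~2.10]{DKWB} hold for every $A$. With probability tending to $1$ we have $v^*=\pm e_1$, and then $z_2=\pm M''_{21}$. This entry is $\sqrt{1+\beta}$ times a continuous random variable whose law does not depend on $A$, while $\kappa=1/(2\sqrt3)$ is fixed. So the algorithm wrongly includes coordinate $2$ with probability tending to $1$.

\paragraph{The constant in the divergence theorem.}
Given any $C>0$, fix $\hl<1$ so close to $1$ that
\[
C\hl\log^{-2}(1/\hl)>\bigl(6\log(1/\hl)\bigr)^{-1/2}.
\]
Take $N=n$ and $D=\lfloor\sqrt n\rfloor$, and choose $\rho$ so that $\rho\sqrt{n/D}$ is a constant strictly between these two numbers. The printed hypothesis for divergence then holds, but the LDLR is bounded by part (a) of Theorems~\ref{thm:bdd-wsh} and~\ref{thm:bdd-wgn}.

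\end{document}
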